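\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{organization}{Organization}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathrm{S}}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Circle actions on positively curved $4$-spaces]{A short proof of the classification of positively curved Alexandrov $4$-spaces with circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Harvey and Searle's equivariant classification of positively curved Alexandrov $4$-spaces with a circle action satisfying Condition Q. One lifting lemma replaces the Seifert invariants, the existence and uniqueness theorems for them, and the computation of the orbifold fundamental group. Like the original proof, ours needs Condition Q on a covering space at one step. We state this assumption explicitly and confine it to a single configuration.
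\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hsiang and Kleiner \cite{HK}, the only closed orientable $4$-manifolds that carry a positively curved metric with circle symmetry are, topologically, $\sph^4$ and $\C\mathrm{P}^2$. Grove and Searle \cite{GS1} and Grove and Wilking \cite{GW} showed that the action is linear. After partial results of Yeroshkin \cite{Ye} for orbifolds, Harvey and Searle \cite{HS2} extended the classification to Alexandrov spaces, under a hypothesis at the fixed points which we now recall.

Let $T$ be the group of unit complex numbers. A metric space is \emph{small} if the three distances between any three of its points add up to at most $\pi$.

\begin{definition}[Condition Q, \cite{HS2}]\label{d:Q}
An isometric action of $T$ on an Alexandrov $4$-space $X$ satisfies \emph{Condition Q} if, at each isolated fixed point $p$, the quotient $B_p=\Sigma_p/T$ of the space of directions has these properties:
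\begin{itemize}
\item[(Q1)] $B_p$ is small;
\item[(Q2)] so is its double cover branched at any two exceptional orbits;
\item[(Q3)] $\diam B_p\le\pi/4$ when there are three exceptional orbits.
\end{itemize}
\end{definition}

The proof in \cite{HS2} uses slightly more than this wording provides. Its bound on the number of fixed points rests on (Q1), and in \cite[Proposition 6.14]{HS2} that bound is applied to the orbifold universal cover of $X$. We need the same assumption in one case.

\begin{convention}\label{c:cover}
Suppose that there are exactly two fixed points $p,q$, and that orbits of isotropy $\Z_3$ form a loop at $p$ in $X/T$. In this case (Q1) is understood to hold in the orbifold universal cover as well. That is, $\widetilde\Sigma_p/T$ is small, where $\widetilde\Sigma_p\to\Sigma_p$ is induced by the universal covering of $X\setminus\{p,q\}$ and carries the lifted circle action.
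\end{convention}

\begin{mainthm}[Harvey--Searle]\label{t:main}
Let $X$ be a closed orientable Alexandrov $4$-space with $\curv\ge1$, carrying an effective isometric action of $T$ that satisfies Condition Q, read with Convention \ref{c:cover}. Then $X$ is equivariantly homeomorphic to
\begin{enumerate}
\item the suspension of a spherical $3$-manifold, or
\item a finite quotient of a weighted complex projective plane,
\end{enumerate}
in either case with a linear action.
\end{mainthm}

The convention is used only in Lemma \ref{l:three}, to show that the configuration it concerns does not occur. We have not been able to deduce it from Definition \ref{d:Q}, and no deduction is given in \cite{HS2}. If that definition is taken literally, both proofs leave this one configuration open. For Riemannian orbifolds the convention holds automatically.

Much of \cite{HS2} is spent on recovering $X$ from its orbit space. Following Fintushel \cite{Fi}, it attaches Seifert invariants to an action with three fixed points, proves that they determine the action, and realizes them by models. A singular loop is then treated by a groupoid computation of the orbifold fundamental group. We replace all of this by one observation. Write $\sph^3$ as a quotient of $\Delta\times T$, with $\Delta$ a triangle. Away from the vertices, the local lifts to $X$ of the resulting map $\Delta\times T\to X/T$ form a principal circle bundle over a space with $H^2=0$. A global lift exhibits $X$ as a quotient of $\sph^5$. The same argument handles the singular loop, and gives the additional involution explicitly as an orthogonal map. We also dispense with the Synge, fixed-point and Montgomery--Yang theorems used in \cite{HS2}. No result of \cite{HS2} enters the proof.

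The geometric ideas are not new. The angle count is from \cite{HK}, and its use on branched covers is from \cite{GW}. The list of singular graphs, the exclusion of two loops, and the fixed-point-homogeneous and suspension cases follow \cite{HS2}, where the last is modelled on \cite{GS2}. Our lifting lemma is in the spirit of the cross-sections of Orlik and Raymond \cite{OR} and the cohomological classification of Haefliger and Salem \cite{HaSa}. The idea of enlarging the circle to a torus by rotating about an unknot appears in \cite{Fi} and \cite[\S3]{GW}, and the final passage to $\sph^5$ is the quotient construction of toric topology \cite{DJ}.

\begin{organization}
Section \ref{s:prelim} lists the results we quote. Section \ref{s:sing} determines the singular set of the orbit space, and Section \ref{s:top} contains the lifting argument. Theorem \ref{t:main} is proved in Section \ref{s:proof}. Section \ref{s:general} comments on its hypothesis.
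\end{organization}

\section{Preliminaries}\label{s:prelim}

\subsection{Alexandrov geometry}

We use the basic theory \cite{BGP,Ka} freely. The bound $\curv\ge1$ passes to covering spaces and to quotients by compact groups of isometries, and it forces the fundamental group to be finite. Small metric spheres about $p$ are homeomorphic to $\Sigma_p$. In a closed orientable Alexandrov space the spaces of directions are closed and orientable, and such a space is a manifold if its dimension is at most three.

Call a simple closed curve $c$ in a closed Alexandrov $3$-manifold \emph{sharp} if at every $y\in c$ it has two tangent directions, each a point of $\Sigma_y$ with cone angle at most $\pi$. By the criterion of Perelman and Petrunin \cite[\S1]{PP}, a sharp curve is an extremal subset.

\begin{theorem}[{\cite[Lemma 5.2]{GW}}]\label{t:GW}
Let $Z\cong\sph^3$ have $\curv\ge1$, and let $c\subset Z$ be an extremal simple closed curve. Then the double cover $Z_c$ branched along $c$ has $\curv\ge1$. Its space of directions over $y\in c$ is the double cover of $\Sigma_y$ branched at the two directions of $c$.
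\end{theorem}

The proof in \cite{GW} is written for the bound $0$. For the changes needed with other bounds, see the proof of \cite[Theorem A]{HS1}.

\begin{theorem}[Relative Fibration Theorem {\cite[\S9]{Ka}}]\label{t:fib}
Let $U$ be an open set in an Alexandrov space on which $\dist(p,\cdot)$ has no critical points and is a proper map onto an open interval. Then, for any extremal set $E$, the pair $(U,U\cap E)$ is a product over that interval.
\end{theorem}

\begin{theorem}[{\cite{Pe}}]\label{t:glob}
If a geodesic space has $\curv\ge1$ locally, then its completion has $\curv\ge1$.
\end{theorem}

\subsection{Circle actions}

Write $T_x$ for the isotropy group at $x$ and $\nu_x$ for the space of directions normal to the orbit. The space of directions of $X/T$ at this orbit is $\nu_x/T_x$.

\begin{theorem}[{\cite[Theorems B and C]{HS1}}]\label{t:HS}
Let $T$ act effectively and isometrically on a compact Alexandrov space $X$ with $\curv\ge1$.
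\begin{enumerate}
\item The orbit of $x$ has a neighborhood equivariantly homeomorphic to $T\times_{T_x}\operatorname{Cone}(\nu_x)$.
\item If the fixed-point set has a component of codimension two, and $x$ is at maximal distance from it, then $X$ is equivariantly homeomorphic to $(\nu_x*T)/T_x$. Here $T_x$ acts on both factors of the join, and $T$ acts on the second.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{Ra,Or}}]\label{t:three}
An effective circle action on a closed $3$-manifold with finite fundamental group is equivalent to a linear action on a spherical space form. If it has no fixed points, then the orbit space is a $2$-sphere with at most three exceptional orbits.
\end{theorem}

We need two further facts from \cite{Br}. First, a circle action with finitely many orbit types on a compact finite-dimensional ANR has a fixed-point set with the same Euler characteristic as the space \cite[III.10]{Br}. The second is Palais' theorem \cite[II.7.1]{Br}: if a metrizable $T$-space has orbit space $B\times I$, with orbit types constant along the interval $I$, then it is equivariantly the product with $I$ of its part over $B$.

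\subsection{The topology of the $3$-sphere}

We use the Poincar\'e conjecture, proved by Perelman (see \cite{MT}). We also use Waldhausen's theorem \cite{Wa} that a tame knot whose double branched cover is $\sph^3$ is trivial, and the fact that locally tame graphs in $3$-manifolds are tame \cite{Bi}.

\section{The singular graph in positive curvature}\label{s:sing}

In this section and the next, $X$ is as in Theorem \ref{t:main} and its fixed-point set $F$ is finite. Let $\pi\colon X\to Y=X/T$ be the projection, and let $G\subset Y$ be the set of non-free orbits. We identify $F$ with its image.

\subsection{The orbit space}

If $x\notin F$, then $\nu_x$ is a $2$-sphere on which $T_x=\Z_a$ acts effectively and preserves orientation. This action is conjugate to a rotation. So the orbit of $x$ has a \emph{tube}
\[
T\times_{\Z_a}N,\qquad N=\R\times\C,
\]
in which $\Z_a$ rotates the slice $N$ about its axis $\R$. A point $p\in F$ has a neighborhood which is the cone on $\Sigma_p$, and Theorem \ref{t:three} applies to $\Sigma_p$.

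Hence $Y$ is a closed $3$-manifold with $\curv\ge1$, and $G$ is a tame graph with vertex set $F$, possibly together with some circles without vertices. The ends of edges at $p$ are tangent to the exceptional orbits in $B_p$, one to each, so every vertex has degree at most three. Along an edge the isotropy is a fixed group $\Z_a$ with $a\ge2$, and the directions tangent to the edge have cone angle at most $2\pi/a$. In particular every \emph{cycle}, meaning a simple closed curve in $G$, is sharp.

Each $\Sigma_x$ is a rational homology $3$-sphere, so $X$ is an orientable rational homology manifold. Since $b_1(X)=0$, Poincar\'e duality gives
\[
|F|=\chi(X)=2+b_2(X)\ge2 .
\]

\subsection{Counting small points}

Call a point \emph{small} if its space of directions is small. A small space has diameter at most $\pi/2$, so no geodesic passes through a small point.

\begin{lemma}\label{l:count}
A closed Alexandrov $3$-manifold with $\curv\ge1$ has at most three small points. If it has at least two, it is homeomorphic to $\sph^3$.
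\end{lemma}

\begin{proof}
Suppose there are four, and join them in pairs by geodesics. The three angles at each point add up to at most $\pi$, so all twelve add up to at most $4\pi$. But they are the angles of four non-degenerate triangles, each of angle sum greater than $\pi$. This proves the first claim. If there are two small points, the first claim applied to the universal cover gives $2|\pi_1|\le3$, and the Poincar\'e conjecture applies.
\end{proof}

By (Q1), it follows that $Y\cong\sph^3$ and $|F|\in\{2,3\}$.

\begin{lemma}\label{l:cycle}
A cycle $c$ misses at most $3-|F|$ vertices. Moreover $Y_c\cong\sph^3$, and $c$ is unknotted.
\end{lemma}

\begin{proof}
In $Y_c$ there is one small point over each vertex on $c$, by (Q2), and there are two over each vertex off $c$. Apply Lemma \ref{l:count} and Waldhausen's theorem.
\end{proof}

\subsection{The three configurations}

\begin{proposition}\label{p:graph}
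One of the following holds.
\begin{itemize}
\item[(S)] $(Y,G)$ is the suspension of a $2$-sphere with at most three marked points, and $F$ consists of the two poles.
\item[(T)] $|F|=3$, and $G$ lies on a tame unknotted circle.
\item[(L)] $F=\{p,q\}$, and the edges of $G$ are an unknotted loop $c$ at $p$, of isotropy $\Z_2$, and at most one edge from $p$ to $q$.
\end{itemize}
\end{proposition}

\begin{proof}
If $|F|=3$, every cycle contains all three vertices. So $G$ is either an unknotted triangle or a disjoint union of tame arcs and points, and (T) holds.

Let $F=\{p,q\}$. Every cycle contains a vertex. Suppose first that there is no loop, so that all edges join $p$ to $q$. With at most two edges, $G$ is a pair of points, a tame arc or an unknot, and (S) holds. With three edges, (Q3) shows that any geodesic triangle $pqy$ has angles at most $\pi/4$ at $p$ and $q$, and therefore an obtuse angle at $y$. Thus $\dist(p,\cdot)$ has no critical points in $Y\setminus F$. As a union of cycles, $G$ is extremal, and Theorem \ref{t:fib} gives (S).

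Now let $c$ be a loop at $p$, of isotropy $\Z_a$. The sphere $Y_c$ has small points $\tilde p,q_1,q_2$. We apply Theorem \ref{t:GW} to $Y_c$ in two ways.

A second loop would be based at $q$, since degrees are at most three. A component of its preimage in $Y_c$ is sharp and misses $\tilde p$. The double cover of $Y_c$ branched along this component has two small points over $\tilde p$ and at least one over each $q_i$, contradicting Lemma \ref{l:count}.

If $a\ge4$, the preimage of $c$ in $Y_c$ has cone angles at most $4\pi/a\le\pi$, so it is again sharp. Branching along it gives four small points over $q$, which is impossible. The next lemma excludes $a=3$, so (L) holds.
\end{proof}

\begin{lemma}\label{l:three}
If $F=\{p,q\}$, there is no loop $c$ at $p$ of isotropy $\Z_3$.
\end{lemma}

\begin{proof}
Otherwise let $Y'\to Y$ be the threefold cyclic cover branched along $c$, and let $p'$ lie over $p$. Its pullback to $X\setminus\pi^{-1}(c)$ extends to an unbranched covering $X'\to X\setminus\{p\}$, given over a tube along $c$ by $T\times N\to T\times_{\Z_3}N$. Therefore $Y'\setminus\{p'\}=X'/T$ has $\curv\ge1$ locally.

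By relative stability \cite[Theorem 9.2]{Ka}, the convergence of the rescalings of $(Y,c)$ at $p$ to the tangent cone is realized on balls by homeomorphisms of pairs. Lifting them, we see that the tangent cone of $Y'$ at $p'$ is the cone on the threefold branched cover $B'$ of $B_p$. Now $B'$ is the orbit space of the covering of $\Sigma_p$ induced by $X'$. It is thus a $1$-Lipschitz image of $\widetilde\Sigma_p/T$, and is small by Convention \ref{c:cover}.

It follows that no shortest path passes through $p'$. So $Y'\setminus\{p'\}$ is geodesic, and $Y'$ has $\curv\ge1$ by Theorem \ref{t:glob}. But $p'$ and the three points over $q$ are small, contradicting Lemma \ref{l:count}.
\end{proof}

\section{Topological classification for a triangle or a loop}\label{s:top}

We treat cases (T) and (L) together.

\subsection{A model for the orbit space}

Let $\Delta=\{x\in\R^3: x_j\ge0,\ \sum x_j=1\}$, with vertices $e_j$, and let $E_j$ be the open side on which $x_j=0$. Let $S$ be obtained from $\Delta\times T$ by collapsing $\{x\}\times T$ for each $x\in\partial\Delta$. Let $j\mapsto j'$ exchange $1$ and $2$ and fix $3$, and put
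\[
\bar x=(x_2,x_1,x_3),\qquad \tau(x,z)=(\bar x,\bar z).
\]
If we identify $\Delta$ with the unit disk in $\C$ so that the bar is conjugation, then $(x,z)\mapsto(x,\sqrt{1-|x|^2}\,z)$ identifies $S$ with $\sph^3\subset\C^2$ and $\tau$ with complex conjugation. So $\partial\Delta\subset S$ is unknotted, and $S\to S/\tau$ is the double cover of a $3$-sphere branched along an unknot.

In case (T), identify $Y$ with $S$ so that $F=\{e_1,e_2,e_3\}$ and $G\subset\partial\Delta$. In case (L), identify $Y$ with $S/\tau$ so that $c$ is the branch curve, $p$ is the image of $e_3$, $q$ is the image of $e_1$ and $e_2$, and the edge $pq$, if present, is the image of $E_1$. This is possible because a tame edge with a free end can be shrunk, by an ambient isotopy fixing $c$, to a radius in a conical neighborhood of $p$.

In both cases we obtain a map $\rho\colon\Delta\times T\to Y$. The $3$-manifold with boundary
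\[
P=(\Delta\setminus\{e_1,e_2,e_3\})\times T=\rho^{-1}(Y\setminus F)
\]
is homotopy equivalent to a circle. The set $P\cap\rho^{-1}(G)$ lies in the union of $\partial P$ and the two arcs fixed by $\tau$. It is therefore nowhere dense and does not locally separate $P$.

\subsection{Lifting the model}

A \emph{lift} of $\rho$ is a continuous map $s$ to $X$ with $\pi\circ s=\rho$. A lift over $P$ extends continuously to $\Delta\times T$, because $X$ is compact and the fibers of $\pi$ over $F$ are points.

\begin{lemma}[Lifting Lemma]\label{l:lift}
Two lifts $s,s'$ over an open set $U\subset P$ satisfy $s'=fs$ for a unique continuous $f\colon U\to T$. There is a lift over all of $P$.
\end{lemma}

\begin{proof}
Off $\rho^{-1}(G)$ the action is free, so $f$ exists there and is unique and continuous. On a tube, the function $\psi[t,v]=t^a$ is well defined. Hence $f^a=\psi(s')/\psi(s)$ extends continuously across $\rho^{-1}(G)$. Since this set does not locally separate, $f$ locally agrees with one continuous $a$th root of the extension. So $f$ extends too.

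Next we construct a lift near any $w\in P$. This is clear if $\rho(w)\notin G$. Otherwise we lift into a slice, using the cyclic branched covering $N\to N/\Z_a\subset Y$. If we are in case (L) and $\rho(w)\in c$, then $S\to Y$ and $N\to N/\Z_2$ are both double covers branched along $c$. They are locally isomorphic, which gives a lift that factors through an open set of $S$. In the remaining case $w\in\partial P$. Take a small half-ball about $w$. Its interior is simply connected and is mapped off $G$, so it lifts to $N$. Its flat face is mapped into $G$, over which $N\to N/\Z_a$ is one-to-one, so the lift extends continuously to that face.

The functions $f$ relating the local lifts are the transition functions of a principal $T$-bundle over $P$. It is trivial, as $H^2(P;\Z)=0$. So the local lifts can be multiplied by functions to make them agree.
\end{proof}

\begin{lemma}\label{l:normal}
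There are a lift $s$ and rational numbers $r_1,r_2,r_3$ such that
\begin{equation}\label{e:side}
s(x,e^{i\theta})=e^{ir_j\theta}s(x,1)\qquad(x\in E_j,\ \theta\in\R).
\end{equation}
In case (L) we may also arrange, for some $\varepsilon=\pm1$ and $m\in\Z$, that
\begin{equation}\label{e:sym}
s(\bar x,\bar z)=\varepsilon z^m s(x,z),
\end{equation}
and that $r_j+r_{j'}=-m$ for each $j$.
\end{lemma}

\begin{proof}
Start with any lift $s$. In case (L), $s\circ\tau$ is also a lift, so $s\circ\tau=fs$ on $P$, with $(f\circ\tau)f=1$. Let $o$ be the barycenter of $\Delta$. Write $f=\varepsilon z^me^{iv}$, where $\varepsilon=f(o,1)$ and $v\colon P\to\R$ is continuous with $v(o,1)=0$. Then $\varepsilon^2=1$ and $v\circ\tau=-v$. Replacing $s$ by $e^{iv/2}s$ gives \eqref{e:sym}.

In either case, let $\Z_a$, with $a\ge1$, be the isotropy along $E_j$. Then $s(x,z)=g(x,z)s(x,1)$ defines a continuous map $g\colon E_j\times T\to T/\Z_a$. The only side on which the isotropy is not constant is $E_3$ in case (L), where it is trivial except at the midpoint. There we take $a=1$. The map $g$ is still continuous: near the midpoint $s=h\sigma$, with $h$ continuous and $\sigma$ a lift factoring through $S$, and so $g=h(x,z)/h(x,1)$.

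Lifting $g$ to $\R$, we obtain
\[
s(x,e^{i\theta})=e^{i\varphi_j(x,\theta)}s(x,1),\qquad
\varphi_j(x,\theta)=r_j\theta+u(x,e^{i\theta}),
\]
where $r_j\in\frac1a\Z$ and $u\colon\partial P\to\R$ is continuous with $u(x,1)=0$. In case (L), \eqref{e:sym} gives $\varphi_{j'}(\bar x,-\theta)=m\theta+\varphi_j(x,\theta)$. Hence $r_j+r_{j'}=-m$ and $u\circ\tau=u$. Extend $u$ to $P$ by Tietze's theorem, averaging over $\tau$ in case (L). Then $e^{-iu}s$ is the required lift.
\end{proof}

\subsection{The weighted projective plane}

\begin{proposition}\label{p:wcp}
In cases (T) and (L), $X$ is equivariantly homeomorphic to a finite quotient of a weighted complex projective plane with a linear action.
\end{proposition}

\begin{proof}
Write $r_j=\beta_j/\alpha_j$ in lowest terms with $\alpha_j>0$, and define
\[
\lambda_j\colon T\to T^2,\qquad \lambda_j(w)=(w^{\alpha_j},w^{-\beta_j}).
\]
Form the compact space $W$ from $\Delta\times T^2$ by dividing $T^2$ by $\lambda_j(T)$ over $E_j$ and collapsing it over each vertex. Let $T$ act on the last coordinate, so that $W/T=S$. By \eqref{e:side}, the formula
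\[
\Phi(x,z,t)=t\,s(x,z)
\]
defines an equivariant map $W\to X$. In case (T), put $W'=W$. In case (L), the automorphism $A(z,t)=(\bar z,z^{-m}t)$ of $T^2$ satisfies
\begin{equation}\label{e:A}
A\lambda_j(w)=\lambda_{j'}(\bar w),
\end{equation}
because $r_j+r_{j'}=-m$. So $\hat\tau(x,z,t)=(\bar x,\bar z,\varepsilon z^{-m}t)$ is an involution of $W$. It commutes with $T$ and, by \eqref{e:sym}, leaves $\Phi$ invariant. Put $W'=W/\hat\tau$.

\smallskip
\emph{The map $\Phi\colon W'\to X$ is a homeomorphism.}
It induces the identity of $Y$. It is therefore onto, bijective over $F$ and over $Y\setminus G$, and finite-to-one elsewhere. Let a point of $X\setminus F$ have $d$ preimages, and choose disjoint open neighborhoods $U_1,\dots,U_d$ of them. The point has a neighborhood $V$ with $\Phi^{-1}(V)\subset\bigcup U_k$. Since $\pi^{-1}(G)$ has codimension two in a tube, we may take $V\setminus\pi^{-1}(G)$ to be connected. Its preimage is homeomorphic to it and is dense in $\Phi^{-1}(V)$. This connected set meets every $U_k$, so $d=1$.

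\smallskip
\emph{The $r_j$ are distinct.}
If $r_j=r_k$ with $j\ne k$, the common vertex of $E_j$ and $E_k$ has link $\sph^2\times\sph^1$ in $W$. As $X$ is a rational homology manifold, this cannot happen at a vertex where $W\to X$ is a local homeomorphism. This settles case (T). In case (L) it gives $r_3\ne r_1,r_2$, and then $r_1\ne r_2$ because $r_1+r_2=-m=2r_3$.

\smallskip
\emph{Conclusion.}
Any two of the circles $\lambda_j(T)$ therefore generate $T^2$. Let $K$ be the kernel of
\[
\lambda\colon T^3\to T^2,\qquad\lambda(w)=\lambda_1(w_1)\lambda_2(w_2)\lambda_3(w_3).
\]
The map
\[
\sph^5\to W,\qquad(\sqrt{x_1}\,w_1,\sqrt{x_2}\,w_2,\sqrt{x_3}\,w_3)\mapsto(x,\lambda(w))
\]
is well defined and onto, and its fibers are the orbits of $K$. Thus $W=\sph^5/K$. The identity component $K_0$ is a circle. None of its three weights is zero, since $\lambda$ has finite kernel on each coordinate $2$-torus. So $\sph^5/K_0$ is a weighted projective plane, and $W$ is its quotient by the finite group $K/K_0$. The action of $T$ is induced by a circle in $T^3$ that $\lambda$ maps onto $\{1\}\times T$. This completes case (T).

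In case (L), choose $\eta\in T^3$ with $\lambda(\eta)=(1,\varepsilon)$. By \eqref{e:A}, the orthogonal map
\[
(\zeta_1,\zeta_2,\zeta_3)\mapsto\eta\cdot(\bar\zeta_2,\bar\zeta_1,\bar\zeta_3)
\]
of $\sph^5$ normalizes $K$ and covers $\hat\tau$, and its square lies in $K$. Together with $K$ it generates a group $\hat K$ containing $K$ with index two. Then $X$ is the quotient of $\sph^5/K_0$ by the finite group $\hat K/K_0$.
\end{proof}

\section{The classification in dimension $4$}\label{s:proof}

We now prove Theorem \ref{t:main}.

\subsection{Isolated fixed points}

Let $F$ be finite. By Propositions \ref{p:graph} and \ref{p:wcp}, only case (S) remains. Let $Z\subset X$ be the preimage of the equatorial $2$-sphere. By Palais' theorem $X\setminus F\cong Z\times(0,1)$, so $X$ is equivariantly the suspension of $Z$.

Near a marked point, a slice is the cyclic branched cover of the product of a disk and an interval. So $Z$ is locally of the form $T\times_{\Z_a}\C$, and is a closed $3$-manifold. A fixed point $p$ has conical neighborhoods with links $Z$ and $\Sigma_p$, which are therefore homotopy equivalent. Hence $\pi_1(Z)$ is finite, and Theorem \ref{t:three} gives conclusion (1).

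\subsection{Fixed points of codimension two}

If $F$ is infinite, some $p\in F$ is not isolated. By Theorems \ref{t:HS}(1) and \ref{t:three}, $T$ fixes a circle in $\Sigma_p$, so the component $F_0$ of $F$ through $p$ has dimension two. Then $X\cong(\nu_x*T)/T_x$ for some $x\notin F_0$, by Theorem \ref{t:HS}(2).

If $T_x=\Z_a$, it acts on $\nu_x\cong\sph^0*\sph^1$ by rotations. So $X$ is the suspension of the lens space $(\sph^1*T)/\Z_a$, and (1) holds.

If $T_x=T$, then $\nu_x\cong\sph^3/\Gamma$ with a linear action. This action has no fixed points, for otherwise the fixed-point set of $(\nu_x*T)/T$ would be connected and $x$ would lie in $F_0$. Thus $X$ is the quotient of $\sph^3*T=\sph^5$ by a compact one-dimensional linear group whose identity component has no zero weight, and $T$ acts by rotating the last coordinate. So (2) holds. \qed

\section{Remarks on Condition Q}\label{s:general}

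For a Riemannian orbifold, both $\Sigma_p$ and $\widetilde\Sigma_p$ are orbifolds of constant curvature $1$. Definition \ref{d:Q} and Convention \ref{c:cover} are then satisfied by \cite[Lemma 7.2]{HS2}, so Theorem \ref{t:main} applies with no further assumption.

In general, all that we took from the convention is that one threefold branched cover of $B_p$ is small. This would follow, as would Condition Q itself, from \cite[Conjecture 7.3]{HS2}, which to our knowledge is open.

\end{document}
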